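# Viscous Cosmology in the Strong and Electroweak Epochs: General Israel–Stewart Solution in Cosmic Time and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tawfik and Greiner inserted equations of state for hadronic, partonic and electroweak matter into the Friedmann equations. For an Eckart fluid they gave approximate relations $H(a)$ without time dependence, and they left the Israel–Stewart equations open. We solve both problems for arbitrary barotropic pressure, bulk viscosity, temperature and relaxation time, under an explicit condition that keeps $\rho+p+\Pi$ positive. In flat space the general Israel–Stewart solution is the maximum of an explicit quadrature. For any curvature and cosmological constant, a solution with initially non-positive viscous pressure is the common limit of upper and lower quadratures, which also enclose $a(t)$. In flat space they converge doubly exponentially, uniformly in the limit of short relaxation time. We also prove a sharp comparison theorem. A flat universe of the full theory that starts in equilibrium lies between the non-viscous and the Eckart universes, for every relaxation time, if and only if $\zeta H/T$ is non-decreasing in the energy density. For the fitted equations of state, viscosity then changes $H(a)$ by less than one part in $10^8$ in each epoch.

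## 1. Introduction

The standard cosmological model fills the early Universe with a perfect fluid. Real matter dissipates, and in a homogeneous and isotropic background it does so through the bulk viscosity $\zeta$ [1]. Eckart's theory [2] ties the viscous pressure $\Pi$ directly to the expansion rate. The Israel–Stewart theory [3,4] lets it relax over a time $\tau$.

Tawfik and Greiner [5] combined these theories with equations of state (EoS) that reach the TeV scale. In the Eckart case they obtained $H(a)$ after truncating binomial expansions, but found no solution in the cosmic time $t$. In the Israel–Stewart case they derived four equations, one for each epoch, and posed their solution as a problem.

The exact Israel–Stewart solutions known to us need special EoS. Chimento and Jakubi [6] solved the flat model with $p\propto\rho$ and $\zeta\propto\rho^{1/2}$; see also [7]. Mak and Harko [8] treated stiff matter with particular powers of $\rho$ by reduction to an Abel equation. Pai and Mathew [9] recently solved a flat model with $p\propto\rho$, power-law viscosity and a relaxation time that depends on $\Pi$. Lattice EoS were studied, in part numerically, in [10].

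Here the EoS are arbitrary. Theorems 1 and 2 give the solution. They use two classical ideas: the maximum representation of Bellman and Kalaba [11], and Chaplygin's tangent and secant iteration [12]. The usual error estimates for these methods contain the Lipschitz constant of the equation, which here can exceed $10^{16}$. Our estimate is free of it and includes the coupling to curvature. Theorem 3 eliminates the poorly known function $\tau(\rho)$ altogether. To our knowledge these three results are new.

Section 2 sets up the field equations. Section 3 recalls the non-viscous solution, and Section 4 treats the viscous theories. Section 5 applies the results to the four epochs, and Section 6 concludes. Two longer proofs are given in the appendices.

## 2. Geometry and field equations

With $c=1$ and $H=\dot a/a>0$, the Friedmann equations are equivalent to
$$
H^2=\frac{8\pi G\rho+\Lambda}{3}-\frac{k}{a^2},\qquad \dot\rho=-3H(h+\Pi),\qquad h=\rho+p. \tag{1}
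$$
An *epoch* is an interval $\rho_f\le\rho\le\rho_i$ on which $h,\zeta,\tau,T$ are positive $C^1$ functions of $\rho$. It begins at $t=t_i$ with $a=a_i$. We introduce
$$
z=\int_\rho^{\rho_i}\frac{d\tilde\rho}{3h(\tilde\rho)}\in[0,Z],\qquad N=\ln\frac a{a_i},\qquad w=1+\frac\Pi h. \tag{2}
$$
All EoS are then known functions of $z$, and a prime denotes $d/dz$. The Hubble parameter is the known function
$$
H(z,N)^2=H_\flat(z)^2-\frac{k\,e^{-2N}}{a_i^2},\qquad H_\flat^2=\frac{8\pi G\rho+\Lambda}{3}.
$$
We assume that $H_\flat(z)$ and $H(z,z)$ are real and positive on $[0,Z]$, and call the larger one $H_+(z)$. For $N\ge z$, the function $H(z,N)$ is monotone in $N$ and lies between them.

Equation (1) gives $\dot z=Hw$. Hence, while $w>0$,
$$
N(z)=\int_0^z\frac{dx}{w},\qquad t(z)=t_i+\int_0^z\frac{dx}{w\,H(x,N(x))}. \tag{3}
$$
Since $t(z)$ is increasing, the single function $w(z)$ determines $\rho(t)$, $a(t)$ and $H(t)$.

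Bounds on $w$ carry over to cosmic time. Suppose that $0<l\le w\le r\le1$, and put
$$
N^-=\int_0^z\frac{dx}{r},\qquad N^+=\int_0^z\frac{dx}{l}. \tag{4}
$$
For any $X(z,N)$ that is monotone in $N$, let $X^+$ and $X^-$ be the larger and the smaller of $X(z,N^\pm)$. Then $t(z)$ lies between
$$
t^-=t_i+\int_0^z\frac{dx}{rH^+}\qquad\text{and}\qquad t^+=t_i+\int_0^z\frac{dx}{lH^-}.
$$
If $z^\mp(t)$ are the inverse functions of $t^\pm(z)$, then for $t\le t^-(Z)$
$$
a_i\,e^{N^-(z^-(t))}\le a(t)\le a_i\,e^{N^+(z^+(t))}. \tag{5}
$$

## 3. Cosmic evolution without viscosity

For $\Pi=0$ we have $w=1$, and Eq. (3) gives the textbook solution
$$
a=a_ie^z,\qquad t=t_i+\int_0^z\frac{dx}{H(x,x)}.
$$
It holds for every $p(\rho)$, $k$ and $\Lambda$. We denote it by $a_0(t)$, and its Hubble parameter by $H_0(a)$.

## 4. Cosmic evolution with viscosity

### 4.1. Equations of state

Table 1 lists the central fits of [5], with $\rho$ and $p$ in GeV/fm³ and $\zeta$ in GeV³. The epoch boundaries are rounded values chosen here.

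**Table 1.** Pressure and bulk viscosity.

| Epoch | $\rho$ | $p$ | $\zeta$ |
|---|---|---|---|
| Hadron | $0.1$ to $1$ | $0.0034+0.1991\rho$ | $-9.336+0.232\rho+11.962\rho^{0.087}$ |
| QGP | $1$ to $10^2$ | $0.0484+0.3162\rho-0.21\rho^{-0.576}$ | as above |
| QCD–EW | $10^2$ to $10^8$ | as above | $8.042+0.301\rho^{0.945}$ |
| EW | $10^8$ to $10^{16}$ | $0.3304\rho$ | $0.350+10.019\rho^{0.929}$ |

Reference [5] also uses $T=0.048+0.13\rho^{1/4}$ and the model $\tau=\zeta/\rho$, to which it fits further functions. None of our theorems depends on these particular forms. The strength of the viscosity is measured by
$$
\mu(z,N)=\frac{3\zeta H}{h},\qquad \mu_+(z)=\frac{3\zeta H_+}{h}.
$$

### 4.2. Eckart fluid

Here $\Pi=-3\zeta H$, so $w=1-\mu$. Assume $\mu_+<1$. For $k=0$ the equations separate, as is well known:
$$
N_E(z)=\int_0^z\frac{dx}{1-\mu},\qquad t_E(z)=t_i+\int_0^z\frac{dx}{(1-\mu)H}. \tag{6}
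$$
We denote this solution by $a_E(t)$ and $H_E(a)$.

For $k\ne0$, start from $l_0=m=1-\max\mu_+$ and $r_0=1$. Form $\mu_n^\pm$ from $(l_n,r_n)$ as in Section 2, and set
$$
l_{n+1}=1-\mu_n^+,\qquad r_{n+1}=1-\mu_n^-.
$$
By induction, $m\le l_n\le w\le r_n\le1$. With $c_0=m^{-2}\sup_{N\ge z}|\partial_N\mu|$ we have $r_{n+1}-l_{n+1}\le c_0\int_0^z(r_n-l_n)\,dx$. Therefore
$$
r_n-l_n\le(1-m)\frac{(c_0z)^n}{n!},
$$
and Eq. (5) yields $a(t)$.

### 4.3. Israel–Stewart fluid

The transport equation is [4]
$$
\tau\dot\Pi+\Pi=-3\zeta H-\frac\epsilon2\tau\Pi\left(3H+\frac{\dot\tau}\tau-\frac{\dot\zeta}\zeta-\frac{\dot T}T\right), \tag{7}
$$
with $\epsilon=1$ for the full theory and $\epsilon=0$ for the truncated one. With $c_s^2=dp/d\rho$, define
$$
\nu=\frac1{\tau H}+\frac{3\epsilon}2,\qquad \beta=\frac{3\zeta}{\tau h},\qquad A=3(1+c_s^2)+\frac\epsilon2\left(\ln\frac{\zeta T}{\tau}\right)'.
$$
Only $\nu$ depends on $N$, and only if $k\neq0$.

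Insert $\Pi=h(w-1)$ into Eq. (7) and divide by $\tau h$. Use $\dot X=HwX'$ for barotropic $X$, and $h'/h=-3(1+c_s^2)$. This gives
$$
\dot w=H\,[(1-w)(\nu-Aw)-\beta], \tag{8}
$$
or, for $w>0$,
$$
w'=F(\nu,w):=\frac{\nu-\beta}{w}-\nu-A(1-w),\qquad w(0)=w_i. \tag{9}
$$
Together with $N'=1/w$, this contains all four equations of [5]. Note that
$$
\nu-\beta=\frac{1-\mu}{\tau H}+\frac{3\epsilon}2. \tag{10}
$$
Thus $\mu<1$ implies $\nu>\beta$, whatever the relaxation time.

#### 4.3.1. Flat space

Given positive functions $f,g$ and a function $\nu$ of $z$, define the quadratures
$$
K(z)=\int_0^z\left(\frac{\nu-\beta}{fg}-A\right)dx,
$$
$$
W[f,g,\nu](z)=w_ie^{-K(z)}+\int_0^ze^{K(x)-K(z)}\left[(\nu-\beta)\left(\frac1f+\frac1g\right)-\nu-A\right]dx. \tag{11}
$$
The function $W$ solves the linear equation $W'=F_{f,g}(\nu,W)$, where $F_{f,g}$ is obtained from $F$ by replacing $1/w$ with $(f+g-w)/(fg)$. The two right-hand sides differ by
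$$
F(\nu,w)-F_{f,g}(\nu,w)=(\nu-\beta)\frac{(w-f)(w-g)}{wfg}. \tag{12}
$$
Let $w>0$ solve Eq. (9) with a coefficient $\nu_w$ that may differ from $\nu$. Subtracting the two equations and integrating gives
$$
w-W[f,g,\nu]=\int_0^ze^{K(x)-K(z)}\left[(\nu-\beta)\frac{(w-f)(w-g)}{wfg}+(\nu_w-\nu)\frac{1-w}{w}\right]dx. \tag{13}
$$

**Theorem 1.** *Let $k=0$ and $\nu>\beta$ on $[0,Z]$. For every $w_i>0$ the solution crosses the whole epoch with $w>0$, and*
$$
w(z)=\max_{f}\,W[f,f,\nu](z), \tag{14}
$$
*where $f$ runs over the positive continuous functions on $[0,Z]$.*

*Proof.* For small $w$ we have $F>0$, uniformly in $z$. For large $w$, $F$ grows at most linearly. So the solution exists on $[0,Z]$ and stays positive. Put $f=g$ and $\nu_w=\nu$ in Eq. (13). The integrand is then non-negative, and it vanishes for $f=w$. ∎

Every trial function thus gives a lower bound, with an error quadratic in $w-f$.

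The hypothesis is sharp up to equality. If $\nu<\beta$ at an interior point, Eq. (8) gives $\dot w<0$ at $w=0$ there. Some solution then passes to $\rho+p+\Pi<0$, and its density stops falling.

#### 4.3.2. Arbitrary curvature

Put $\nu_*=1/(\tau H_+)+3\epsilon/2$, so that $\nu\ge\nu_*$ for $N\ge z$. Assume $\nu_*>\beta$ on $[0,Z]$, and $0<w_i\le1$. Choose a constant $m\in(0,w_i]$ with
$$
(1-m)(\nu_*-Am)\ge\beta\quad\text{on }[0,Z]. \tag{15}
$$
Every sufficiently small $m$ will do. Start from $l_0=m$ and $r_0=1$, form $\nu_n^\pm$ from $(l_n,r_n)$ as in Section 2, and set
$$
l_{n+1}=W[l_n,l_n,\nu_n^-],\qquad r_{n+1}=W[l_n,r_n,\nu_n^+]. \tag{16}
$$
Write $D_n=\max_z(r_n-l_n)$.

**Theorem 2.** *Under these assumptions, for any $k$ and $\Lambda$, the following hold.*

*(a) The solution crosses the whole epoch,*
$$
m\le l_n\le l_{n+1}\le w\le r_{n+1}\le r_n\le1,
$$
*and $D_n\to0$.*

*(b) Suppose also that $A\le\eta(\nu_*-\beta)$ for a constant $0\le\eta<1$. Let $\omega$ be the supremum of $|\partial_N\nu|/(\nu_*-\beta)$ over $0\le z\le Z$ and $N\ge z$. Then*
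$$
D_{n+1}\le\frac1{1-\eta}\left[\frac{5D_n^2}{4m}+\frac{2\omega Z(1-m)}{m^2}D_n\right]. \tag{17}
$$
*In particular, for $k=0$,*
$$
D_n\le\frac{(\Gamma D_0)^{2^n}}{\Gamma},\qquad\Gamma=\frac5{4m(1-\eta)}.
$$

The proof is in Appendix A. Part (a) needs no small parameter. Through Eq. (5), it gives convergent upper and lower bounds on $a(t)$.

The constants in part (b) do not deteriorate when $\tau$ is scaled to zero at fixed $\mu_+<1$. Indeed, $A$ is unchanged by this scaling, $\eta$ can be taken to zero, and Eq. (15) tends to $1-m\ge\mu_+$. By Eq. (10), $\omega$ is at most the supremum of
$$
\frac{|k|}{a^2H^2}\,\frac{H_+}{H(1-\mu_+)},
$$
which does not contain $\tau$.

#### 4.3.3. Bounds for all relaxation times

At zero chemical potential the entropy density is $s=s_ie^{-3z}$, and $T=h/s$. We call this the *thermodynamic temperature*. The comoving equilibrium entropy is
$$
S=sa^3=S_ie^{3(N-z)}.
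$$

**Theorem 3.** *Consider the full theory with the thermodynamic temperature. Let $\mu_+<1$ and $\Pi(t_i)=0$.*

*(a) Let $k$ be arbitrary, and let $\hat\mu\in C^1[0,Z]$ satisfy $\mu_+\le\hat\mu<1$ and $\hat\mu'\le3\hat\mu$. Then, for every $\tau(\rho)>0$,*
$$
z\le N(z)\le\int_0^z\frac{dx}{1-\hat\mu}. \tag{18}
$$

*(b) Let $k=0$. The inequalities*
$$
H_0(a)\le H(a)\le H_E(a)
$$
*hold for every $\tau(\rho)>0$ if and only if $\zeta H/T$ is a non-decreasing function of $\rho$. In that case also*
$$
a_0(t)\le a(t)\le a_E(t),
$$
*and neither bound can be improved. Each comparison applies while the two universes concerned are within the epoch.*

*Proof.* Put $y=1-w$. By Eq. (10) and Theorem 2, $0\le y<1$, so $N\ge z$.

Let $P=a^3\tau\Pi^2/(2\zeta T)\ge0$ be the second-order entropy deficit. Multiplying Eq. (7) by $a^3\Pi/(\zeta T)$ gives the usual entropy balance
$$
\dot P=-\frac{3Ha^3\Pi}{T}-\frac{a^3\Pi^2}{\zeta T}.
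$$
Since $\Pi=-hy$ and $a^3h/T=S$, we have
$$
S'=\frac{3Sy}{w},\qquad P'=\frac{3S}{w}\left(y-\frac{y^2}{\mu}\right).
$$
The relaxation time does not appear explicitly in these equations.

Let $\hat N$ be the right-hand side of Eq. (18), and define
$$
\hat S=S_ie^{3(\hat N-z)},\qquad R=\frac S{\hat S},\qquad\lambda=\frac1{\hat S(1-\hat\mu)}.
$$
Differentiation gives
$$
R'=\frac{3\lambda S(y-\hat\mu)}{w},\qquad \frac{\lambda'}\lambda=\frac{\hat\mu'-3\hat\mu}{1-\hat\mu}.
$$
Moreover, $y-y^2/\mu=-(y-\hat\mu)-Q$, where
$$
Q=\frac{(y-\hat\mu)^2}{\hat\mu}+y^2\left(\frac1\mu-\frac1{\hat\mu}\right)\ge0.
$$
Hence $R'=-\lambda P'-3\lambda SQ/w$. We integrate by parts, using $R(0)=1$ and $P(0)=0$:
$$
R(z)-1=-\lambda P+\int_0^z\lambda'P\,dx-\int_0^z\frac{3\lambda SQ}{w}\,dx. \tag{19}
$$
If $\hat\mu'\le3\hat\mu$, all three terms are non-positive. So $R=e^{3(N-\hat N)}\le1$, which proves (a).

For $k=0$ take $\hat\mu=\mu$. Since $\mu e^{-3z}=3\zeta H/(s_iT)$, the condition $\mu'\le3\mu$ says exactly that $\zeta H/T$ is non-decreasing in $\rho$. Part (a) then gives $z\le N\le N_E$. Because $H$ decreases with $z$, this is the stated ordering of $H(a)$. Integrating $dt=da/(aH)$ gives the ordering of $a(t)$. Necessity and sharpness are proved in Appendix B. ∎

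A constant $\hat\mu=\max\mu_+$ is always admissible in part (a). So, without any monotonicity assumption and for any curvature,
$$
0\le N-z\le\frac{z\max\mu_+}{1-\max\mu_+}. \tag{20}
$$

#### 4.3.4. A closed form for any pressure

Take $k=0$, $\epsilon=1$ and the thermodynamic temperature. Suppose that $\beta$ and $\kappa=1/(\tau H)$ are constant. Then $\zeta T/\tau\propto h^2/s$, which gives $A=3/2$ for every $p(\rho)$. Equation (8) becomes
$$
\frac{dy}{dN}=\beta-\kappa y-\frac32y^2.
$$
The function $u=\sqrt S$ satisfies $du/dN=\tfrac32yu$, and therefore
$$
\frac{d^2u}{dN^2}+\kappa\frac{du}{dN}-\frac32\beta u=0.
$$
The general solution is
$$
s(\rho)=a^{-3}\left(c_+a^{\gamma_+}+c_-a^{\gamma_-}\right)^2,\qquad\gamma_\pm=\frac{-\kappa\pm\sqrt{\kappa^2+6\beta}}2,
$$
with $t=\int da/(aH)$. This extends the linearization of Chimento and Jakubi [6] from $p\propto\rho$ to any pressure and any $\Lambda$.

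## 5. Results

We apply the theorems to Table 1, with $k=0$ and $0\le\Lambda\le10^{-2}\cdot8\pi G\rho_f$. All numbers below are upper bounds that follow by elementary arithmetic from the central fits.

We use $1\ \mathrm{GeV/fm^3}=7.684\times10^{-3}\ \mathrm{GeV}^4$ and $G^{-1/2}=1.221\times10^{19}$ GeV. The dimensionless number $q=\max(\zeta H/\rho)$ then obeys
$$
q\le2.75\times10^{-18}\max\frac{\zeta}{\sqrt\rho},
$$
with the last factor in the units of Table 1. In the four epochs this factor is at most $10$, $15$, $1100$ and $7.4\times10^7$. Throughout, $0<p/\rho<0.365$ and $0<c_s^2<0.44$. It follows that $\mu\le3q$ and $Z\le\frac13\ln(\rho_i/\rho_f)$.

### 5.1. Eckart fluid

Since $\mu<1$, Eq. (6) solves each epoch in cosmic time. The Hubble parameter is finite and strictly decreasing, because $\dot H=-4\pi Gh(1-\mu)<0$.

The divergences of $H(a)$ reported in [5] therefore do not occur within these density ranges. Apart from the binomial truncations, the second-order equation for $a$ used there contains $12\pi\zeta\dot a^2$, whereas $\Pi=-3\zeta H$ gives $12\pi\zeta a\dot a$ (for $G=1$).

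### 5.2. Israel–Stewart fluid

By Eq. (10), Theorems 1 and 2(a) apply in every epoch and for every positive $\tau(\rho)$. This includes the fitted relaxation times of [5] wherever they are positive.

To quantify the convergence, take $\tau=\zeta/\rho$ with either the fitted or the thermodynamic temperature. Then $\tau H\le q$. Also $\zeta T/\tau=\rho T$ decreases with $z$, so $A<4.4$. Let $D_0\ge4q$ be as in Table 2, and let $1-D_0\le w_i\le1$. Condition (15) holds with $m=1-D_0$, and we may take $\eta=10^{-9}$. Equation (17) gives $D_{n+1}\le1.3D_n^2$.

**Table 2.** Upper bounds. The columns $D_n$ refer to $\tau=\zeta/\rho$. The last column, from Eq. (20), holds for every $\tau$ in the setting of Theorem 3.

| Epoch | $q$ | $D_0$ | $D_1$ | $D_2$ | $N-z$ |
|---|---|---|---|---|---|
| Hadron | $2.8\times10^{-17}$ | $1.2\times10^{-16}$ | $1.9\times10^{-32}$ | $4.7\times10^{-64}$ | $6.5\times10^{-17}$ |
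| QGP | $4.2\times10^{-17}$ | $1.7\times10^{-16}$ | $3.8\times10^{-32}$ | $1.9\times10^{-63}$ | $2.0\times10^{-16}$ |
| QCD–EW | $3.1\times10^{-15}$ | $1.3\times10^{-14}$ | $2.2\times10^{-28}$ | $6.3\times10^{-56}$ | $4.3\times10^{-14}$ |
| EW | $2.1\times10^{-10}$ | $8.4\times10^{-10}$ | $9.2\times10^{-19}$ | $1.2\times10^{-36}$ | $3.9\times10^{-9}$ |

The relative errors of $N(z)$ and $t(z)-t_i$ are at most $D_n/m$. One application of Eq. (11) thus fixes the expansion history of the model to better than $10^{-18}$, including the initial relaxation.

The criterion of Theorem 3(b) holds in all four epochs. Indeed, $\zeta$ increases with $\rho$, and
$$
\frac{d\ln H}{d\ln\rho}>0.49>0.44>\frac{\rho c_s^2}{h}=\frac{d\ln T}{d\ln\rho}.
$$
The Eckart solution is therefore the exact upper envelope of the full Israel–Stewart solutions that start in equilibrium. Since $|(\ln H)'|\le3h/(2\rho)<2.05$, Table 2 gives, in each epoch and for every relaxation time,
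$$
0\le\frac{H(a)}{H_0(a)}-1<10^{-8},\qquad 0\le\frac S{S_i}-1<1.2\times10^{-8}.
$$
A very small viscous effect is expected on dimensional grounds when $\tau H\ll1$. These bounds show that a long relaxation time cannot enhance it.

## 6. Conclusions

The Israel–Stewart equations left open in [5] can be solved with no special assumption on the form of the EoS. In flat space the general solution is Eq. (14). With curvature, and for $\Pi(t_i)\le0$, the quadratures (16) enclose the solution and converge to it. Equations (3) and (5) supply the dependence on cosmic time, which was also missing in the Eckart case. These solutions are a maximum and a limit of quadratures. We claim a finite closed form only for the family in Section 4.3.4.

For a flat universe of the full theory that starts in equilibrium, the relaxation time can only place the expansion between the non-viscous and the Eckart histories, precisely when $\zeta H/T$ is non-decreasing in $\rho$. The fitted strong and electroweak EoS satisfy this condition. For them, bulk viscosity has a negligible effect on the background expansion. We have not considered inhomogeneous perturbations or finite chemical potential.

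## Appendix A. Proof of Theorem 2

**Existence.** While $w\le1$ we have $N\ge z$, and hence $\nu\ge\nu_*$. For $0<w\le1$, $F$ is non-decreasing in $\nu$. Thus $F(\nu,1)=-\beta<0$, and $F(\nu,m)\ge0$ by Eq. (15). The solution stays in $[m,1]$ and extends to $z=Z$. Write $\nu_w=\nu(z,N(z))$.

**Nesting.** We prove by induction that
$$
m\le l_n\le w\le r_n\le1,\qquad l_n'\le F(\nu_n^-,l_n),\qquad r_n'\ge F(\nu_n^+,r_n). \tag{A1}
$$
This holds for $n=0$ by the preceding paragraph. Assume it for $n$. Then $\beta<\nu_*\le\nu_n^-\le\nu_w\le\nu_n^+$.

For $(f,g,\nu)=(l_n,l_n,\nu_n^-)$, both terms in the integrand of Eq. (13) are non-negative. For $(l_n,r_n,\nu_n^+)$, both are non-positive. Hence $l_{n+1}\le w\le r_{n+1}$.

The difference (12) vanishes at $w=f$ and at $w=g$. So, by (A1), $l_n$ is a subsolution of the linear equation for $l_{n+1}$, and $r_n$ is a supersolution of the linear equation for $r_{n+1}$. Since $l_n(0)\le w_i\le r_n(0)$, we obtain $l_n\le l_{n+1}$ and $r_{n+1}\le r_n$. Consequently $\nu_{n+1}^-\ge\nu_n^-$ and $\nu_{n+1}^+\le\nu_n^+$.

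Using Eq. (12) again, with $l_n\le r_{n+1}\le r_n$ in the second line,
$$
l_{n+1}'\le F(\nu_n^-,l_{n+1})\le F(\nu_{n+1}^-,l_{n+1}),
$$
$$
r_{n+1}'\ge F(\nu_n^+,r_{n+1})\ge F(\nu_{n+1}^+,r_{n+1}).
$$
This completes the induction.

**Convergence.** The linear equations bound $l_n'$ and $r_n'$ uniformly in $n$. The monotone sequences therefore converge uniformly to functions $l\le r$. Passing to the limit in the integrated equations gives
$$
l'=F(\nu^-,l),\qquad r'=F(\nu^+,r),\qquad l(0)=r(0)=w_i.
$$
The function $F$ is Lipschitz on the relevant range, and $\nu^+-\nu^-\le\mathrm{const}\int_0^z(r-l)\,dx$. Hence $r-l\le\mathrm{const}\int_0^z(r-l)\,dx$. Gronwall's inequality gives $l=r$, which proves (a).

**Rate.** In both applications of Eq. (13) we have $fg\le1$ and $\nu\ge\nu_*$. The hypothesis on $A$ then gives
$$
K'\ge(1-\eta)\frac{\nu-\beta}{fg}>0.
$$
Since $\int_0^ze^{K(x)-K(z)}K'(x)\,dx\le1$, it follows that
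$$
|w-W|\le\frac1{1-\eta}\sup_z\left[\frac{|w-f|\,|w-g|}{w}+\frac{|\nu_w-\nu|}{\nu-\beta}\,\frac{(1-w)fg}{w}\right].
$$
The first term is at most $D_n^2/m$ for $l_{n+1}$, and at most $D_n^2/(4m)$ for $r_{n+1}$.

In the second term, $f=l_n\le w$ and $g\le1$, so $(1-w)fg/w\le1-m$. Also
$$
\frac{|\nu_w-\nu|}{\nu-\beta}\le\omega\,(N_n^+-N_n^-)\le\frac{\omega ZD_n}{m^2}.
$$
Adding the two errors gives Eq. (17). For $k=0$ we have $\omega=0$, so $\Gamma D_{n+1}\le(\Gamma D_n)^2$. ∎

## Appendix B. Sharpness and necessity in Theorem 3

Let $k=0$ and $\tau=\delta\,\chi(z)$, where $\chi>0$ is $C^1$ and $\delta>0$ is constant. The coefficient $A$ does not depend on $\delta$.

**The limit $\delta\to\infty$.** Here $\nu\to3/2$ and $\beta\to0$ uniformly. The limiting equation has the solution $w=1$. By continuous dependence, $N\to z$ and $a(t)\to a_0(t)$.

**The limit $\delta\to0$.** For small $\delta$, Eq. (15) holds with $m=(1-\max\mu)/2$. The difference $d=y-\mu$ satisfies
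$$
d'=-\frac d{\tau Hw}+\left(A-\frac3{2w}\right)y-\mu'.
$$
The last two terms together are bounded by a constant $B$ that is independent of $\delta$. Since $w\le1$,
$$
|d(z)|\le\mu(0)\exp\left(-\int_0^z\frac{dx}{\tau H}\right)+B\max(\tau H). \tag{B1}
$$
So $y\to\mu$ boundedly for $z>0$. Hence $N\to N_E$ and $a(t)\to a_E(t)$. Both bounds are therefore sharp.

**Necessity.** Suppose that $\zeta H/T$ fails to be non-decreasing in $\rho$. Take $\hat\mu=\mu$. Then $\lambda'>0$ on some open interval inside $(0,Z)$. Choose a smooth $\varphi\ge0$, not identically zero, with compact support in that interval. Put $\chi=1+M\varphi$ with $M>0$.

Near $z=0$ we have $\chi=1$. Equation (B1) then gives
$$
\int_0^Zd^2\,dx\le c_1\delta+o(\delta)\qquad(\delta\to0,\ M\text{ fixed}),
$$
with $c_1$ independent of $M$. For small $\delta$, the bounds $w\ge m$ and $S\le S_ie^{3Z(1/m-1)}$ are also independent of $M$. Since $Q=d^2/\mu$, the last integral in Eq. (19) is at most $c_2\delta+o(\delta)$, with $c_2$ independent of $M$.

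Furthermore, for $z>0$,
$$
\frac P\delta=\frac{3S\chi Hy^2}{2\mu}\;\longrightarrow\;\frac32\hat S\chi H\mu
$$
boundedly, and $\chi(Z)=1$. Equation (19) now gives
$$
\liminf_{\delta\to0}\frac{R(Z)-1}\delta\ge-c_3+\frac{3M}2\int_0^Z\lambda'\hat SH\mu\,\varphi\,dx,
$$
where $c_3$ is independent of $M$. The integral is positive.

Choosing $M$ large and then $\delta$ small, we obtain $R(Z)>1$, that is, $N(Z)>N_E(Z)$. At $a=a_ie^{N_E(Z)}$ the Israel–Stewart universe then has a higher density than the Eckart universe, so $H(a)>H_E(a)$. ∎
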